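\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Ult}{Ult}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{question}{Question}


\begin{document}

\title[Tallness, iterated ultrapowers and the continuum function]{On tallness, iterated ultrapowers and the continuum function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\kappa$ is $\lambda$-supercompact and $2^\lambda\geq\theta$, then there is an embedding $j$ with $j(\kappa)>\theta$ whose target is closed under $\lambda$-sequences. Gitik showed, for $\lambda=\kappa$, that forcing can create such an embedding out of a long iterated ultrapower. We prove in $\ZFC$ a lower bound for every construction of this kind, with any set forcing and any extenders, short or long: for regular $\theta$, the ground model must contain either an extender that moves $\theta$, or $\theta$ extenders that send one ordinal to pairwise different values. We also show that an ultrapower embedding cannot be recovered by forcing over any linear iterate of its target. It follows under $\GCH$ that, short of $\lambda^+$-supercompactness, a failure of $\GCH$ at $\lambda$ can be obtained from an iteration of supercompactness measures only if there are $\lambda^{++}$ of them. The proofs use Galvin--Hajnal norms where the arguments of Mitchell and Gitik for measurable cardinals use the maximality of the core model.
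\end{abstract}

\maketitle

\section{Introduction}\label{sectionintroduction}

There are two standard routes from small large cardinals to a measurable cardinal at which $\GCH$ fails. Woodin's begins with an embedding $j:V\to M$ with critical point $\kappa$ such that $M^\kappa\subseteq M$ and $j(\kappa)>\kappa^{++}$. Gitik's \cite{Gitik89} begins with $o(\kappa)=\kappa^{++}$ and creates Woodin's embedding by forcing: a long iterated ultrapower, whose target is not even closed under $\omega$-sequences, lifts to an embedding whose target is closed under $\kappa$-sequences. By a theorem of Mitchell \cite{Mitchell}, the hypothesis $o(\kappa)=\kappa^{++}$ cannot be weakened.

For a $\lambda$-supercompact cardinal the first route has been followed by Cody \cite{Cody}, by Friedman and Honzik \cite{FH}, and by Cody and Magidor \cite{CM}. Cody and Magidor realize any Easton function $F$ on $[\kappa,\lambda]$, keeping $\kappa$ $\lambda$-supercompact, from $\GCH$ and the following hypothesis.
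\begin{quote}
$(*)$ Some $j:V\to M$ with critical point $\kappa$ satisfies $M^\lambda\subseteq M$ and $j(\kappa)>F(\lambda)$.
\end{quote}
See \cite{CFH} for a global version, and \cite{GK} for recent work on Woodin's construction. The hypothesis $(*)$ is optimal in the sense that it holds in the final model. Gitik's theorem shows that it need not hold in the ground model, so the following question remains.

\begin{question}\label{questionmain}
Suppose $\GCH$ holds in $V$, and in some forcing extension $\kappa$ is $\lambda$-supercompact and $2^\lambda>\lambda^+$. What must $V$ contain?
\end{question}

If the forcing has a closure point below $\kappa$, then Hamkins' theorem \cite{Hamkins} shows that the relevant embeddings are lifts of equally closed embeddings of $V$. This says nothing about Prikry-type iterations such as Gitik's. Mitchell's argument does cover them, and it has two parts. The first shows that the restriction of $j$ to the core model is an iterated ultrapower. The second shows that this iteration must use many different measures: a measure that is used repeatedly can be reconstructed in the target model, and by maximality it then belongs to the core model of the target, which is impossible. Gitik \cite{Gitik93} extended the second part to short extenders. Both parts rest on core model theory, which is not available when $\lambda>\kappa$.

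In this article we show that the second part has a counterpart that needs no core model. It holds over every ground model, for every set forcing, and for extenders of every kind. The terminology is explained in Section \ref{sectionpreliminaries}; iterations are always linear, and \emph{monotone} means that the critical points do not decrease.

\begin{theorem}\label{maintheorem}
Let $V[G]$ be a set-forcing extension of $V$. In $V[G]$, suppose that $\theta>\kappa$ is regular and that $j:V[G]\to M$ is an elementary embedding with critical point $\kappa$ such that $M^{\omega_1}\subseteq M$ and $j(\kappa)\geq\theta$. Suppose that $j\restrict V$ is a monotone iteration of $V$ by a set of extenders $\E\in V$, and let $\E_\kappa=\{E\in\E\mid\crit(j_E)\leq\kappa\}$. Then in $V$ one of the following holds.
\begin{enumerate}
\item There is an $E\in\E_\kappa$ with $j_E(\theta)>\theta$.
\item There is an ordinal $b$ such that $\{j_E(b)\mid E\in\E_\kappa\}$ has at least $\theta$ elements.
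\end{enumerate}
\end{theorem}

The constructions of Woodin and of Cody and Magidor fall under (1). Gitik's falls under (2), so that alternative cannot be omitted. The same method shows that forcing cannot raise the degree of supercompactness of an iterated ultrapower.

\begin{theorem}\label{theoremgeneric}
Suppose $j:V\to N$ is an iteration, in $V$ or in a set-forcing extension of $V$, whose first step is the ultrapower by a countably complete nonprincipal ultrafilter on a set $I$. Then $j\restrict P(I)^V$ belongs to no set-generic extension of $N$.
\end{theorem}

Theorem \ref{theoremgeneric} is a local form, for iterated ultrapowers, of the fact that $V$ is not a set-generic extension of the target of a nontrivial embedding (see \cite{HKP}). The two theorems give the following answer to Question \ref{questionmain} for iterations of supercompactness measures. Here a \emph{supercompactness measure} is a normal fine measure on some $P_\mu\delta$, where $\mu\leq\delta$ are regular and uncountable.

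\begin{corollary}\label{maincorollary}
Assume $\GCH$, let $\kappa\leq\lambda$ be regular, and let $V[G]$ be a cofinality-preserving set-forcing extension. Suppose $j:V[G]\to M$ witnesses that $\kappa$ is $\lambda$-supercompact in $V[G]$, and that $j\restrict V$ is a monotone iteration by supercompactness measures. Then:
\begin{enumerate}
\item $\kappa$ is $\lambda$-supercompact in $V$.
\item If $2^\lambda>\lambda^+$ in $V[G]$, then in $V$ there is a $\mu\leq\kappa$ such that either $\mu$ is $\lambda^+$-supercompact, or $P_\mu\lambda$ carries $\lambda^{++}$ normal fine measures whose ultrapower maps are pairwise different on the ordinals.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{maintheorem} reconstructs no extender. It compares rates of growth of functions on the ordinals. Our key lemma (Lemma \ref{keylemma} below) shows that each extender used in an iteration outgrows every function in a set-generic extension of the last model. On the other hand, a model closed under $\omega_1$-sequences computes the Galvin--Hajnal norm correctly, and this norm keeps pace with any action on the ordinals that is repeated $\omega_1$ times.

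These results fall short of a lower bound in consistency strength. The first part of Mitchell's argument is assumed here and not proved, and we do not prove a converse when $\lambda>\kappa$. We return to both points in Section \ref{sectionquestions}.

\section{Preliminaries}\label{sectionpreliminaries}

\subsection{Background material}

We assume familiarity with ultrapowers and with lifting elementary embeddings to forcing extensions. Recall that if $G\subseteq\P$ is $V$-generic and $j:V[G]\to M$ is elementary, then $M=N[j(G)]$, where $N=\bigcup_\xi j(V_\xi)$ and $j(G)$ is $N$-generic for $j(\P)$. The \emph{height} of a well-founded relation is the least ordinal above the ranks of all its points. An ordinal $b$ is \emph{closed under} a function $f$ if $f(\xi)<b$ for all $\xi<b$.

\subsection{Extenders and iterations}

Let $W$ be a transitive class model of $\ZFC$. By an \emph{extender} of $W$ we mean a set $E\in W$ that codes, in the usual way, a nontrivial elementary embedding $j_E:W\to\Ult(W,E)$ into a transitive class of $W$ such that, for some set $X_E\in W$,
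$$\Ult(W,E)=\{j_E(F)(a)\mid F\in W,\ F:X_E\to W,\ a\in j_E(X_E)\}.$$
We call $X_E$ the \emph{support} of $E$. Both $j_E$ and $\Ult(W,E)$ are definable over $W$ from $E$, uniformly, and they are determined by $j_E\restrict P(X_E)^W$. Countably complete nonprincipal ultrafilters, short extenders and long extenders are all included. No closure of $\Ult(W,E)$ is assumed.

An \emph{iteration} of $W$ of length $\eta$ consists of transitive models $M_\alpha$ and commuting embeddings $j_{\alpha,\beta}:M_\alpha\to M_\beta$ for $\alpha\leq\beta\leq\eta$, together with extenders $E_\alpha$ for $\alpha<\eta$, such that:
\begin{itemize}
\item $M_0=W$;
\item $E_\alpha$ is an extender of $M_\alpha$, $M_{\alpha+1}=\Ult(M_\alpha,E_\alpha)$, and $j_{\alpha,\alpha+1}$ is the ultrapower map;
\item direct limits are taken at limit ordinals.
\end{itemize}
We also refer to the map $j_{0,\eta}$ as an iteration. We write $\kappa_\alpha=\crit(j_{\alpha,\alpha+1})$. The iteration is \emph{monotone} if $\kappa_\alpha\leq\kappa_\beta$ whenever $\alpha\leq\beta$, and it is \emph{by $\E$} if $E_\alpha\in j_{0,\alpha}(\E)$ for all $\alpha$. Every iteration is by some set $\E\in W$, namely the set of all extenders of $W$ below a large enough rank.

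The sequence $\<E_\alpha\mid\alpha<\eta\>$ is allowed to lie in an outer model of $W$. If it lies in $W$, the iteration is \emph{internal}. We use the standard fact that the direct limits arising in an internal iteration are always well-founded. (Reflect a counterexample to a countable hull. Each iterate of the hull can be embedded back into a rank initial segment of $W$, commuting with the earlier embeddings.)

\begin{lemma}\label{lemmagenerators}
Suppose $j_{0,\eta}:W\to M_\eta$ is an iteration by $\E$, and let $X\in W$ be the set of finite sequences from $\bigcup_{E\in\E}X_E$. Then for every $\alpha\leq\eta$,
$$M_\alpha=\{j_{0,\alpha}(F)(a)\mid F\in W,\ F:X\to W,\ a\in j_{0,\alpha}(X)\}.$$
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Only the successor step needs comment. An element of $M_{\alpha+1}$ has the form $j_{\alpha,\alpha+1}(j_{0,\alpha}(F)(a))(c)$ with $c\in j_{\alpha,\alpha+1}(X_{E_\alpha})$. It equals $j_{0,\alpha+1}(F')(j_{\alpha,\alpha+1}(a)^\frown c)$, where $F'(s^\frown y)=F(s)(y)$ whenever the right side is defined.
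\end{proof}

\subsection{The Galvin--Hajnal norm}

For $u,v:\omega_1\to{\rm Ord}$, write $u<^*v$ if $u(\iota)<v(\iota)$ for all sufficiently large $\iota<\omega_1$. This relation is well-founded. Following Galvin and Hajnal \cite{GH}, we let $r(\xi)$ be the height of $<^*$ on the set of functions from $\omega_1$ to $\xi$. We need three evident properties.
\begin{itemize}
\item[(R1)] For infinite $\xi$ we have $r(\xi)<(|\xi|^{\aleph_1})^+$.
\item[(R2)] If there is a $<^*$-increasing sequence of length $\zeta$ of functions from $\omega_1$ to $\xi$, then $r(\xi)\geq\zeta$.
\item[(R3)] An inner model closed under $\omega_1$-sequences computes $r$ correctly, and so contains $r\restrict\gamma$ for every $\gamma$.
\end{itemize}

\section{Proof of the main theorem}\label{sectionproof}

\subsection{Absorbing an iteration into an internal one}

A tail of an iteration need not be internal to the model at which it starts, even when the whole iteration is internal to $V$. The next lemma shows that this model can nevertheless bound the tail. It is a version of the familiar device of a universal linear iteration.

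\begin{lemma}\label{lemmaabsorb}
Let $W$ be a transitive class model of $\ZFC$, let $\E\in W$ be a set of extenders of $W$ with a well-ordering $\lhd\in W$, and let $\eta$ be an ordinal. There is an internal iteration $i:W\to W^*$ by $\E$, defined over $W$ uniformly from $(\E,\lhd,\eta)$, with the following property. For every iteration $j_{0,\zeta}:W\to M_\zeta$ by $\E$ of length $\zeta\leq\eta$, internal or not, there is an elementary $\pi:M_\zeta\to W^*$ with $\pi\circ j_{0,\zeta}=i$. In particular, $j_{0,\zeta}(\xi)\leq i(\xi)$ for every ordinal $\xi$.
\end{lemma}

\begin{proof}
Working in $W$, we define an iteration made up of $\eta$ blocks. Write $W_\alpha$ for the model reached after $\alpha$ blocks and $i_{\alpha,\beta}:W_\alpha\to W_\beta$ for the iteration maps. Given $W_\alpha$, let $\<F_\xi\mid\xi<\rho\>$ list $i_{0,\alpha}(\E)$ in the order $i_{0,\alpha}(\lhd)$. The next block has length $\rho$, and at its step $\xi$ it uses the current image of $F_\xi$. Let $W^*=W_\eta$ and $i=i_{0,\eta}$.

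Given an iteration by $\E$ of length $\zeta\leq\eta$, we construct elementary maps $\pi_\alpha:M_\alpha\to W_\alpha$ for $\alpha\leq\zeta$ such that
$$\pi_\beta\circ j_{\alpha,\beta}=i_{\alpha,\beta}\circ\pi_\alpha\qquad(\alpha\leq\beta).$$
Let $\pi_0$ be the identity. At a limit ordinal the displayed equation defines $\pi_\beta$.

Suppose $\pi_\alpha$ is given. Since $\pi_\alpha(E_\alpha)\in i_{0,\alpha}(\E)$, an image of $\pi_\alpha(E_\alpha)$ is used in the next block. So $i_{\alpha,\alpha+1}$ factors as
$$W_\alpha\xrightarrow{\ \sigma\ }P\xrightarrow{\ \tau\ }P'\xrightarrow{\ \upsilon\ }W_{\alpha+1},$$
where $\tau$ is the ultrapower map of $P$ by $\sigma(\pi_\alpha(E_\alpha))$. The map $\sigma\circ\pi_\alpha:M_\alpha\to P$ is elementary, and ultrapowers are uniformly definable. Hence its restriction $\pi'$ to $M_{\alpha+1}\subseteq M_\alpha$ is an elementary embedding of $M_{\alpha+1}$ into $P'$, and $\pi'\circ j_{\alpha,\alpha+1}=\tau\circ\sigma\circ\pi_\alpha$. Let $\pi_{\alpha+1}=\upsilon\circ\pi'$.

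Finally, let $\pi=i_{\zeta,\eta}\circ\pi_\zeta$.
\end{proof}

\subsection{Bounding the functions in a generic extension of the last model}

\begin{lemma}[Key Lemma]\label{keylemma}
Suppose $j=j_{0,\eta}:V\to N$ is an iteration in a set-forcing extension of $V$, and $H$ is $N$-generic for a poset $\Q\in N$. Let $\chi$ be a sufficiently large cardinal of $V$ and let $\gamma=((2^\chi)^+)^V$. Then $j_{0,\alpha}(\gamma)=\gamma$ for all $\alpha\leq\eta$. Moreover, for every $h:\gamma\to\gamma$ in $N[H]$ there is an $f:\gamma\to\gamma$ in $V$ with the following properties.
\begin{enumerate}
\item For all $\alpha\leq\eta$ and $\xi<\gamma$, both $h(\xi)$ and $j_{\alpha,\eta}(\xi)$ are at most $j_{0,\alpha}(f)(\xi)$.
\item If $\alpha<\eta$, and $b<\gamma$ is closed under $j_{0,\alpha}(f)$ and has cofinality $\kappa_\alpha$ in $M_\alpha$, then $h(b)<j_{\alpha,\alpha+1}(b)$.
\end{enumerate}
\end{lemma}

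\begin{proof}
Fix $\E\in V$ such that the iteration is by $\E$, and a well-ordering $\lhd$ of $\E$ in $V$. Let $X$ be as in Lemma \ref{lemmagenerators} and let $i$ be given by Lemma \ref{lemmaabsorb} for $(\E,\lhd,\eta)$. We require that $\chi$ be at least $|X|^V$, $|i(X)|^V$ and $|\Q|^N$.

Apply Lemma \ref{lemmagenerators} to $i$. For $\xi<\gamma$ it gives $|i(\xi)|\leq|\xi|^{|X|}\cdot|i(X)|\leq 2^\chi$ in $V$. It also shows that $i$ is continuous at $\gamma$, because $\gamma$ is regular and greater than $|X|$. Thus $i(\gamma)=\gamma$, and by Lemma \ref{lemmaabsorb} every $j_{0,\alpha}$ fixes $\gamma$. In particular $\gamma$ is regular in each $M_\alpha$.

Next apply Lemma \ref{lemmaabsorb} to $M_\alpha$ with the parameters $j_{0,\alpha}(\E,\lhd,\eta)$. The tail of the iteration from $\alpha$ on is by $j_{0,\alpha}(\E)$, and its length is at most $j_{0,\alpha}(\eta)$. By the uniformity of the definition of $i$,
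\begin{equation}\label{eqtail}
j_{\alpha,\eta}(\xi)\leq j_{0,\alpha}(i\restrict\gamma)(\xi)\qquad(\xi<\gamma).
\end{equation}

Now let $h:\gamma\to\gamma$ be in $N[H]$. Since $|\Q|^N<\gamma$, there is a nondecreasing $g:\gamma\to\gamma$ in $N$ with $h\leq g$ pointwise. Write $g=j(F)(a)$, where $a\in j(X)$, $F\in V$, and $F(x):\gamma\to\gamma$ for every $x\in X$. In $V$ define
$$f_0(\xi)=\sup\bigl(\{\xi\}\cup\{F(x)(\xi)\mid x\in X\}\bigr)\qquad\text{and}\qquad f=(i\restrict\gamma)\circ f_0.$$
Both functions map $\gamma$ to $\gamma$, and $g\leq j(f_0)$ pointwise. For $\alpha\leq\eta$ and $\xi<\gamma$ we obtain, using (\ref{eqtail}) in the last step,
\begin{align*}
h(\xi)\leq g(j_{\alpha,\eta}(\xi))&\leq j(f_0)(j_{\alpha,\eta}(\xi))\\
&=j_{\alpha,\eta}\bigl(j_{0,\alpha}(f_0)(\xi)\bigr)\leq j_{0,\alpha}(f)(\xi).
\end{align*}
Since $\xi\leq j_{0,\alpha}(f_0)(\xi)$, the last inequality bounds $j_{\alpha,\eta}(\xi)$ as well. This proves (1).

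For (2), the cofinality of $b$ in $M_\alpha$ is the critical point of $j_{\alpha,\alpha+1}$, so this map is discontinuous at $b$ and $b<j_{\alpha,\alpha+1}(b)$. By elementarity $j_{\alpha,\alpha+1}(b)$ is closed under $j_{0,\alpha+1}(f)$. Applying (1) at $\alpha+1$ gives
\[h(b)\leq j_{0,\alpha+1}(f)(b)<j_{\alpha,\alpha+1}(b).\qedhere\]
\end{proof}

\subsection{Pressing down}

We now prove Theorem \ref{maintheorem}. We work in $V[G]$, where $G\subseteq\P$. Let $j\restrict V=j_{0,\eta}:V\to N$ be the given monotone iteration, so that $M=N[j(G)]$. Since $\kappa$ is the critical point of $j$, we have $\omega_1<\kappa<\theta$. Assume toward a contradiction that both alternatives fail. That is, in $V$,
\begin{itemize}
\item[(A)] $j_E(\theta)=\theta$ for every $E\in\E_\kappa$, and
\item[(B)] for every ordinal $b$, the set $\{j_E(b)\mid E\in\E_\kappa\}$ has order type less than $\theta$.
\end{itemize}

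\begin{claim}\label{claimlong}
For every $\alpha<\theta$ we have $\alpha<\eta$, $j_{0,\alpha}(\theta)=\theta$ and $\kappa_\alpha\leq j_{0,\alpha}(\kappa)$. In particular $E_\alpha\in j_{0,\alpha}(\E_\kappa)$.
\end{claim}

\begin{proof}
Suppose the claim holds below $\alpha$, so that $\alpha\leq\eta$. We first show that $j_{0,\alpha}(\theta)=\theta$. If $\alpha=\beta+1$, this follows from (A) and the elementarity of $j_{0,\beta}$. If $\alpha$ is a limit ordinal, then every ordinal below $j_{0,\alpha}(\theta)$ has the form $j_{\beta,\alpha}(\xi)$ with $\beta<\alpha$ and $\xi<\theta$, and
$$j_{\beta,\alpha}(\xi)=\bigcup_{\beta\leq\beta'<\alpha}j_{\beta',\alpha}\bigl[\,j_{\beta,\beta'}(\xi)\,\bigr].$$
This is a union of fewer than $\theta$ sets, each of size less than $\theta$. Since $\theta$ is regular, $j_{\beta,\alpha}(\xi)<\theta$, as required.

It follows that $j_{0,\alpha}(\kappa)<\theta\leq j(\kappa)$, so $\alpha<\eta$ and $j_{\alpha,\eta}$ moves $j_{0,\alpha}(\kappa)$. By monotonicity the critical point of $j_{\alpha,\eta}$ is $\kappa_\alpha$. Hence $\kappa_\alpha\leq j_{0,\alpha}(\kappa)$.
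\end{proof}

\begin{claim}\label{claimfodor}
Let $\bar\alpha,\nu<\theta$, let $S\subseteq\theta$ be stationary, and suppose $\xi_\alpha\leq j_{\bar\alpha,\alpha}(\nu)$ for all $\alpha\in S$ above $\bar\alpha$. Then there is a stationary $S'\subseteq S$ such that $j_{\alpha,\alpha'}(\xi_\alpha)=\xi_{\alpha'}$ for all $\alpha<\alpha'$ in $S'$.
\end{claim}

\begin{proof}
For each limit ordinal $\alpha\in S$ above $\bar\alpha$, write $\xi_\alpha=j_{\beta,\alpha}(\xi)$ with $\bar\alpha\leq\beta<\alpha$. By Fodor's lemma $\beta$ is constant on a stationary set. On that set $\xi\leq j_{\bar\alpha,\beta}(\nu)<\theta$, so $\xi$ is constant on a stationary subset $S'$.
\end{proof}

Let $r$ be the Galvin--Hajnal norm of $V[G]$. Choose $\chi\geq\max(\theta,|\P|^V)$ large enough for Lemma \ref{keylemma} with $H=j(G)$, and let $\gamma=((2^\chi)^+)^V$. Since $|\P|^V\leq\chi$, we also have $\gamma=(2^\chi)^+$ in $V[G]$. So $r$ maps $\gamma$ to $\gamma$ by (R1), and $r\restrict\gamma\in N[j(G)]$ by (R3). Let $f\in V$ be given by Lemma \ref{keylemma} for $h=r\restrict\gamma$.

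By Claim \ref{claimlong}, we may apply Claim \ref{claimfodor} to the ordinals $\kappa_\alpha$. We get a stationary set $S_1\subseteq\{\alpha<\theta\mid\cf(\alpha)=\omega_1\}$ such that $j_{\alpha,\alpha'}(\kappa_\alpha)=\kappa_{\alpha'}$ for $\alpha<\alpha'$ in $S_1$. Let $\bar\alpha=\min S_1$. In $M_{\bar\alpha}$ the cardinals $\kappa_{\bar\alpha}<\gamma$ are regular, so there is a $b<\gamma$ that is closed under $j_{0,\bar\alpha}(f)$ and has cofinality $\kappa_{\bar\alpha}$ in $M_{\bar\alpha}$. Put
$$b_\alpha=j_{\bar\alpha,\alpha}(b)\qquad(\bar\alpha\leq\alpha<\theta).$$
For $\alpha\in S_1$, the ordinal $b_\alpha$ is closed under $j_{0,\alpha}(f)$ and has cofinality $\kappa_\alpha$ in $M_\alpha$. Lemma \ref{keylemma}(2) therefore gives
\begin{equation}\label{equpper}
r(b_\alpha)<b_{\alpha+1}\qquad(\alpha\in S_1).
\end{equation}

In $M_{\bar\alpha}$, let $B=\{j_E(b)\mid E\in j_{0,\bar\alpha}(\E_\kappa)\}$. By (B) and Claim \ref{claimlong}, the order type $\nu$ of $B$ is less than $\theta$. For $\alpha\in S_1$, the ordinal $b_{\alpha+1}$ is the image of $b_\alpha$ under the ultrapower map of $E_\alpha\in j_{0,\alpha}(\E_\kappa)$. Hence $b_{\alpha+1}\in j_{\bar\alpha,\alpha}(B)$. Say it is the $\xi_\alpha$-th element of this set, where $\xi_\alpha<j_{\bar\alpha,\alpha}(\nu)$. A second application of Claim \ref{claimfodor} yields a stationary $S_2\subseteq S_1$ such that
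\begin{equation}\label{eqcohere}
j_{\alpha,\alpha'}(b_{\alpha+1})=b_{\alpha'+1}\qquad(\alpha<\alpha'\text{ in }S_2).
\end{equation}

\subsection{Computing the norm}

Choose $\alpha\in S_2$ that is a limit point of $S_2$. Since $\cf(\alpha)=\omega_1$, there is an increasing sequence $\<\alpha_\iota\mid\iota<\omega_1\>$ of elements of $S_2$ that is cofinal in $\alpha$. The ordinal $b_{\alpha_\iota+1}$ can be regarded as an element of $M_{\alpha_\iota}$ or as an element of $M_{\alpha_\iota+1}$, and its two images in $M_\alpha$ are different. By (\ref{eqcohere}) and the definition of $b_\alpha$,
\begin{equation}\label{eqtwo}
j_{\alpha_\iota,\alpha}(b_{\alpha_\iota+1})=b_{\alpha+1}\qquad\text{and}\qquad j_{\alpha_\iota+1,\alpha}(b_{\alpha_\iota+1})=b_\alpha.
\end{equation}

Let $t<b_{\alpha+1}$. Since $M_\alpha$ is a direct limit, for all sufficiently large $\iota$ there is an ordinal $t_\iota$ with $j_{\alpha_\iota,\alpha}(t_\iota)=t$. By the first equation in (\ref{eqtwo}), $t_\iota<b_{\alpha_\iota+1}$. Define
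$$u_t(\iota)=j_{\alpha_\iota+1,\alpha}(t_\iota)$$
for these $\iota$, and let $u_t(\iota)=0$ for the others. By the second equation in (\ref{eqtwo}), $u_t$ maps $\omega_1$ into $b_\alpha$.

If $t<t'<b_{\alpha+1}$, then $t_\iota<t'_\iota$ whenever both are defined, and so $u_t<^*u_{t'}$. By (R2) we conclude that $r(b_\alpha)\geq b_{\alpha+1}$. This contradicts (\ref{equpper}), and Theorem \ref{maintheorem} is proved.\qed

\medskip

Apart from the inequality $\theta>\omega_1$, the lifted embedding was used only to provide a set-generic extension of $N$ that is closed under $\omega_1$-sequences. So the conclusion of Theorem \ref{maintheorem} holds whenever $N$ has such an extension, whether or not the iteration lifts.

\section{An ultrapower cannot be recovered by forcing}\label{sectiongeneric}

\begin{proof}[Proof of Theorem \ref{theoremgeneric}]
Let $j=j_{0,\eta}$, and let $U$ be the ultrafilter on $I$ used at the first step. Suppose toward a contradiction that $e=j\restrict P(I)^V$ belongs to a set-generic extension $N[H]$. By looking at singletons we see that $e_0=j\restrict I$ is in $N[H]$. So is $U$, since
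$$U=\{A\in\dom(e)\mid j_{1,\eta}([{\rm id}]_U)\in e(A)\}.$$
Let $\gamma$ and $i:V\to V^*$ be as in Lemma \ref{keylemma} and its proof, with $\gamma>\kappa_0$. Let $\pi:N\to V^*$ be given by Lemma \ref{lemmaabsorb}, so that $\pi\circ j=i$. Then $\pi(\gamma)=\gamma$.

For $\xi<\gamma$ let
$$\mathcal F_\xi=\{F\circ e_0\mid F\in N,\ F:j(I)\to\xi\},$$
and for $u,v\in\mathcal F_\xi$ write $u<_Uv$ if $\{x\in I\mid u(x)<v(x)\}\in U$. The sequence of structures $(\mathcal F_\xi,<_U)$ belongs to $N[H]$.

If $u=F\circ e_0\in\mathcal F_\xi$, then $\pi(u(x))=\pi(F)(i(x))$ for all $x\in I$. Since $i$ is internal, $\pi\circ u$ is a function from $I$ to $\pi(\xi)$ that belongs to $V$. Hence $u\mapsto[\pi\circ u]_U$ is an order-preserving map from $(\mathcal F_\xi,<_U)$ into the ordinal $j_{0,1}(\pi(\xi))<\gamma$. It follows that $<_U$ is well-founded on $\mathcal F_\xi$ and that its height $h(\xi)$ is less than $\gamma$. The function $h:\gamma\to\gamma$ is in $N[H]$.

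Let $f$ be given by Lemma \ref{keylemma} for $h$. In $V$, choose $b<\gamma$ of cofinality $\kappa_0$ that is closed under $f$. By Lemma \ref{keylemma}(2), $h(b)<j_{0,1}(b)$.

On the other hand, $j[b]\subseteq b$ by Lemma \ref{keylemma}(1). If $w:I\to b$ is in $V$, then $j\circ w=j(w)\circ e_0$ takes its values in $b$. Replacing the values of $j(w)$ that are not below $b$ by $0$, we see that $j\circ w\in\mathcal F_b$. Moreover, $[w]_U<[w']_U$ implies $j\circ w<_Uj\circ w'$. Therefore $h(b)\geq j_{0,1}(b)$, a contradiction.
\end{proof}

\section{Corollaries and open questions}\label{sectionquestions}

We will use the following observation twice. If $j:V[G]\to M$ witnesses that $\kappa$ is $\lambda$-supercompact, then $M$ contains every subset of $\lambda$ and $j(\kappa)>\lambda$ is inaccessible in $M$. Hence $j(\kappa)>2^\lambda$.

\begin{proof}[Proof of Corollary \ref{maincorollary}]
(1) By monotonicity, the first measure in the iteration has critical point $\kappa$. So it is a measure on $I=(P_\kappa\delta)^V$ for some regular $\delta\geq\kappa$. Suppose $\delta<\lambda$. By $\GCH$, the set $P(I)^V$ has hereditary size $\delta^+\leq\lambda$. Since $M$ is closed under $\lambda$-sequences, $j\restrict P(I)^V\in M=N[j(G)]$, contrary to Theorem \ref{theoremgeneric}. Thus $\delta\geq\lambda$.

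(2) Suppose that no $\mu\leq\kappa$ is $\lambda^+$-supercompact in $V$. Let the iteration be by the set $\E$ of supercompactness measures, and let $\theta=\lambda^{++}$. Each member of $\E_\kappa$ is a measure on some $P_\mu\delta$ with $\mu\leq\kappa$ and $\delta\leq\lambda$. This set has size at most $\lambda$, so by $\GCH$ the ultrapower map fixes $\theta$. Since $j(\kappa)>\theta$, Theorem \ref{maintheorem} gives $\lambda^{++}$ members of $\E_\kappa$ whose ultrapower maps take pairwise different values at one ordinal. For $\delta<\lambda$ there are at most $2^{2^\delta}\leq\lambda^+$ measures on $P_\mu\delta$, and there are at most $\lambda$ pairs $(\mu,\delta)$. So $\lambda^{++}$ of these measures are on a single set $P_\mu\lambda$.
\end{proof}

If $\kappa$ is the least $\lambda$-supercompact cardinal of $V$, then the cardinal $\mu$ in Corollary \ref{maincorollary}(2) is $\kappa$ itself. For larger values of $2^\lambda$, Theorem \ref{maintheorem} shows that the extenders of the ground model must already reach to within one cardinal of the height demanded by $(*)$.

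\begin{corollary}\label{corollarygap}
Assume $\GCH$, let $\kappa\leq\lambda<\nu$ be cardinals, and let $V[G]$ be a cofinality-preserving set-forcing extension in which $2^\lambda\geq\nu^{++}$. Suppose $j$ witnesses that $\kappa$ is $\lambda$-supercompact in $V[G]$, and that $j\restrict V$ is a monotone iteration by a set $\E$ of extenders with support $\lambda$. Then some $E\in\E$ with critical point at most $\kappa$ satisfies $j_E(\lambda)\geq\nu^+$.
\end{corollary}

\begin{proof}
Suppose not, and let $\theta=\nu^{++}$. We compute in $V$. If $E\in\E_\kappa$ and $\xi<\theta$, then $|j_E(\xi)|\leq(\nu^+)^\lambda\cdot\nu=\nu^+$. Also $j_E$ is continuous at $\theta$, so $j_E(\theta)=\theta$. Furthermore, $j_E$ is determined by $j_E\restrict P(\lambda)$, which is coded by a subset of $P(\lambda)\times\zeta$ for some $\zeta<\nu^+$. So there are at most $\nu^+$ different embeddings $j_E$ with $E\in\E_\kappa$. Both alternatives of Theorem \ref{maintheorem} fail, although $j(\kappa)>\theta$.
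\end{proof}

Theorem \ref{theoremgeneric} also limits attempts to make a strongly compact cardinal supercompact by forcing. Menas \cite{Menas} showed that a measurable limit $\kappa$ of strongly compact cardinals is strongly compact, using embeddings that consist of an ultrapower by a measure on $\kappa$ followed by an ultrapower formed in its target. By Theorem \ref{theoremgeneric}, no set forcing lifts such an embedding, or any linear iteration extending it, to an embedding whose target is closed under $(2^\kappa)^V$-sequences.

When $\lambda=\kappa$, Gitik's theorem provides a converse to Corollary \ref{maincorollary}(2) in terms of the Mitchell order. We do not know whether it extends to larger $\lambda$.

\begin{question}
Assume $\GCH$, let $\lambda>\kappa$ be regular, and suppose there is a Mitchell-increasing sequence of $\lambda^{++}$ normal fine measures on $P_\kappa\lambda$. Is there a forcing extension in which $\kappa$ is $\lambda$-supercompact and $2^\lambda>\lambda^+$?
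\end{question}

Linearity enters our proofs through Lemma \ref{lemmaabsorb}, and one should not expect to remove it from Theorem \ref{theoremgeneric}. If $\Ult(V,U)$ is sufficiently iterable and has a Woodin cardinal above the rank of $j_U\restrict P(I)$, then Woodin's genericity iteration (see \cite{Steel}) makes this map generic over the last model of an iteration tree. Under $\GCH$, a cardinal that is $\lambda$-supercompact for some $\lambda>\kappa$ is a limit of Woodin cardinals. This leaves open a possibility that Mitchell's theorem rules out for measurable cardinals.

\begin{question}
Is the existence of a $\kappa^+$-supercompact cardinal $\kappa$ with $2^{\kappa^+}>\kappa^{++}$ consistent relative to the existence of a $\kappa^+$-supercompact cardinal $\kappa$ alone?
\end{question}

\end{document}
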